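\documentclass[11pt, oneside]{amsart}

\usepackage[a4paper, total={6.5in, 8.6in}]{geometry}
\usepackage{amsmath, amssymb, amsthm, slashed}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lesssim}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}

\title{Wave Map Null Form Estimates via the Addition Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Taujanskas's spacetime estimates for the wave map null form $Q_0$ on $\R\times\Sp^3$, for his entire range of Laplacian and wave multipliers. The proof consists of the addition formula for spherical harmonics, one application of the Cauchy--Schwarz inequality, and a comparison with the series $\sum \nu^{-\sigma}$. It needs no representation theory and treats all signs of the time frequencies at once. We further show that the same method removes the $\varepsilon$-loss of differentiability, except possibly on one boundary face of the range.
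\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The low regularity theory of wave maps rests on the fact that, for free waves $\phi$ and $\psi$, the null form
\[ Q_0(\phi,\psi)=\nabla_a\phi\nabla^a\psi \]
obeys better spacetime estimates than a general product of derivatives. On $\R^{1+3}$, Klainerman and Machedon \cite{KM93} showed that $Q_0(\phi,\psi)$ is square integrable in spacetime when one wave has data in $H^2\times H^1$ and the other has finite energy. Foschi and Klainerman \cite{FK00} later determined which powers of the natural elliptic and hyperbolic multipliers may be inserted in such estimates.

On curved backgrounds, local versions of the basic estimate were obtained with Fourier integral operators by Sogge \cite{Sog93} and Georgiev--Schirmer \cite{GS95}. Estimates with multipliers on $\R\times\Sp^3$ are due to Taujanskas \cite{Tau23}, and his is the only proof of them that we know. He identifies $\Sp^3$ with $\mathrm{SU}(2)$, expands the product of two waves in Wigner's D-matrices, and bounds the result using the orthogonality of Clebsch--Gordan coefficients. The $(+,+)$ and $(+,-)$ interactions and the zero time frequency are then estimated separately, with the help of monotonicity arguments and a lemma on a three-parameter series. Products of individual eigenfunctions have a related history. The bilinear estimate of Burq--G\'erard--Tzvetkov \cite{BGT05} has a logarithmic loss in dimension three. This was removed on $\Sp^3$ by Deng--Zhang--Zhao \cite{DZZ25}, again with Clebsch--Gordan coefficients, and on all closed three-manifolds by Gan--Zhang--Zhu \cite{GZZ26}, with oscillatory integrals. None of these results is used below.

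Our observation is that the product of two waves never has to be expanded. After duality and Cauchy--Schwarz one needs only the sum of $|\langle uv,h\rangle|^2$ as $u$ and $v$ run over two orthonormal bases. This sum is a quadratic form in $h$ whose kernel is the product of two projection kernels. On $\Sp^3$ these kernels are multiples of $\sin(k\theta)/\sin\theta$, so the form is diagonalised by the formula for a product of two sines. The estimates then reduce to the boundedness of a single explicit sum of positive numbers.

Several ingredients are borrowed. The use of time periodicity and of the identity $2Q_0(\phi,\psi)=(2+\Box)(\phi\psi)$ follows \cite{Tau23}. The Cauchy--Schwarz step is modelled on the flat argument of \cite{KM93,FK00}; see also \cite{Fos07}. That products of functions are controlled by the product of their reproducing kernels is an idea of Aronszajn \cite{Aro50}. Finally, the comparability of the two largest of three interacting frequencies is a standard device, used systematically in \cite{Tao01}.

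\section{Structure of Paper and Notation}

\subsection{Structure}

Section \ref{sec:results} contains the statements, and Section \ref{sec:flat} explains the flat model for the argument. In Section \ref{sec:setup} we reduce all the estimates to a scalar sum. This sum is bounded in Section \ref{sec:basic} for the basic estimate, in Section \ref{sec:multipliers} for the estimates with multipliers, and in Section \ref{sec:endpoint} at the endpoint. The complete proof of the main theorem of \cite{Tau23} consists of Sections \ref{sec:setup} and \ref{sec:multipliers}, together with the textbook addition formula, which we rederive in Appendix \ref{sec:appendix}.

\subsection{Notation}

We write $\slashed{\Delta}$ for the Laplacian of the unit sphere $\Sp^3$, and $\Box=\partial_t^2-\slashed{\Delta}$. Both $\Sp^1=\R/2\pi\Z$ and $\Sp^3$ carry their invariant probability measures. Unlabelled norms and inner products are those of $L^2(\Sp^1\times\Sp^3)$. Constants implicit in $\la$ and $\simeq$ depend only on the exponents in the theorems. We put $\Z_*=\Z\setminus\{0\}$.

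For $m\geq1$ let $E_m$ be the space of spherical harmonics of degree $m-1$, and let $P_m$ be the orthogonal projection onto it. The operator $J=(1-\slashed{\Delta})^{1/2}$ equals $m$ on $E_m$, and $\|f\|_{H^\alpha}=\|J^\alpha f\|_{L^2(\Sp^3)}$. For $n\in\Z$ let $\Pi_{n,m}$ be the orthogonal projection of $L^2(\Sp^1\times\Sp^3)$ onto $\e^{int}E_m$. On this space $2+\Box$ equals $1+m^2-n^2$, which is never zero since $m\geq1$. As in \cite{Tau23}, $W^\beta$ denotes the multiplier with symbol $|1+m^2-n^2|^\beta$.

\section{Main Results}\label{sec:results}

Let $\phi$, $\psi$ solve the free conformal wave equations
\begin{equation}\label{free}
\Box\phi+\phi=0=\Box\psi+\psi,\qquad (\phi,\partial_t\phi)|_{t=0}=(f_0,f_1),\qquad (\psi,\partial_t\psi)|_{t=0}=(g_0,g_1).
\end{equation}
Such solutions are $2\pi$-periodic in time, and we regard them as functions on $\Sp^1\times\Sp^3$. We measure the data by
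\[ \|\phi[0]\|_\alpha^2=\|f_0\|_{H^{\alpha+1}}^2+\|f_1\|_{H^\alpha}^2, \]
and likewise for $\psi$.

\begin{theorem}[Basic Estimate]\label{thm:basic}
Solutions of \eqref{free} satisfy
\[ \|Q_0(\phi,\psi)\|\la\|\phi[0]\|_1\|\psi[0]\|_0. \]
\end{theorem}

\begin{theorem}[Estimates with Multipliers]\label{thm:main}
Suppose that
\begin{align}
\alpha_1+\alpha_2+\beta_0&>1+2\beta_w, \label{c1}\\
\alpha_1+\alpha_2\geq1+2\beta_w,\qquad \alpha_1+\beta_0&\geq\beta_w,\qquad \alpha_2+\beta_0\geq\beta_w, \label{c2}\\
\beta_w\geq-1,\qquad -\tfrac12\leq\beta_0&\leq2\beta_w+\tfrac32. \label{c3}
\end{align}
Then solutions of \eqref{free} satisfy
\[ \|J^{-\beta_0}W^{\beta_w}Q_0(\phi,\psi)\|\la\|\phi[0]\|_{\alpha_1}\|\psi[0]\|_{\alpha_2}. \]
\end{theorem}

\begin{remark}
The case $f_0=g_0=0$ of Theorem \ref{thm:main} is \cite[Theorem 3.4]{Tau23}. (The statement there points to the forced equations, but its right-hand side and its proof concern free waves with data $(0,f)$ and $(0,g)$.) The exponents $(\alpha_1,\alpha_2,\beta_0,\beta_w)=(1,\varepsilon,0,0)$ give \cite[Theorem 3.1]{Tau23}. By periodicity, the norms on the left may be taken over any bounded time interval, with a constant depending on its length.
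\end{remark}

\begin{theorem}[Endpoint Estimates]\label{thm:endpoint}
If $\beta_0<2\beta_w+\frac32$, then Theorem \ref{thm:main} remains true with equality in \eqref{c1}.
\end{theorem}

\begin{remark}
Theorem \ref{thm:basic} is a special case of Theorem \ref{thm:endpoint}, and shows that the $\varepsilon$-loss in \cite{Tau23} is not forced by the geometry. In view of \cite{Sog93,GS95} we claim no priority for this special case. We make no assertion about equality in \eqref{c1} when $\beta_0=2\beta_w+\frac32$.
\end{remark}

\section{The Flat Argument on $\R^{1+3}$}\label{sec:flat}

This section serves only as motivation. Write the spacetime Fourier transforms of two free waves on $\R^{1+3}$ as $F\mu_1$ and $G\mu_2$, where $\mu_1$, $\mu_2$ are positive measures on the light cone. Cauchy--Schwarz gives
\[ |(F\mu_1)*(G\mu_2)|^2\leq(\mu_1*\mu_2)\cdot\big((|F|^2\mu_1)*(|G|^2\mu_2)\big). \]
An $L^2$ estimate for a multiplier $M$ applied to the product of the waves therefore follows from a uniform bound on $|M|^2(\mu_1*\mu_2)$. On the sphere there is no convolution of frequencies. However, $\mu_1*\mu_2$ is the Fourier transform of a pointwise product of two kernels, and such a product makes sense on any space.

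\section{Setup on $\R\times\Sp^3$}\label{sec:setup}

By density we may assume that the data are finite sums of spherical harmonics.

\subsection{Time periodicity}

For $k\in\Z_*$ fix an orthonormal basis $B_k$ of $\e^{ikt}E_{|k|}$. The solution of \eqref{free} is
\[ \phi=\frac12\sum_{k\in\Z_*}\e^{ikt}P_{|k|}\Big(f_0+\frac{f_1}{ik}\Big)=\sum_{k\in\Z_*}\sum_{u\in B_k}\phi_u\,u,\qquad \phi_u=\langle\phi,u\rangle. \]
The parallelogram law, applied to the terms $\pm k$, gives
\begin{equation}\label{data}
\sum_{k\in\Z_*}\sum_{u\in B_k}|k|^{2+2\alpha}|\phi_u|^2=\tfrac12\|\phi[0]\|_\alpha^2.
\end{equation}
The same formulae hold for $\psi$.

\subsection{Products of free waves}

Let $\theta$ be the distance between $x,x'\in\Sp^3$. The addition formula (Appendix \ref{sec:appendix}) says that, as a function of $(t,x)$ and $(t',x')$,
\begin{equation}\label{addition}
\text{the kernel of }\Pi_{n,m}\text{ is}\quad m\,\e^{in(t-t')}\chi_m(\theta),\qquad\text{where}\quad\chi_m(\theta)=\frac{\sin m\theta}{\sin\theta}.
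\end{equation}
For $k,l\in\Z_*$ let $I(k,l)$ be the set of integers $m$ such that $k+l+m$ is odd and
\[ m\ \text{ lies strictly between }\ |k+l|\ \text{ and }\ |k-l|. \]
In some order, these two endpoints are $\big||k|-|l|\big|$ and $|k|+|l|$. Summing the identity $2\sin\theta\sin m\theta=\cos(m-1)\theta-\cos(m+1)\theta$ over $m\in I(k,l)$, we find that the right side telescopes to $2\sin|k|\theta\,\sin|l|\theta$. Hence
\begin{equation}\label{sines}
\chi_{|k|}\chi_{|l|}=\sum_{m\in I(k,l)}\chi_m.
\end{equation}

\begin{lemma}\label{lem:product}
For $k,l\in\Z_*$ and $h\in L^2(\Sp^1\times\Sp^3)$,
\[ \sum_{u\in B_k}\sum_{v\in B_l}|\langle uv,h\rangle|^2=\sum_{m\in I(k,l)}\frac{|kl|}{m}\,\|\Pi_{k+l,m}h\|^2. \]
\end{lemma}

\begin{proof}
Write $z=(t,x)$ and $z'=(t',x')$. The left side is $\langle Th,h\rangle$, where $T$ has the kernel
\[ \Big(\sum_{u\in B_k}u(z)\overline{u(z')}\Big)\Big(\sum_{v\in B_l}v(z)\overline{v(z')}\Big). \]
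The two factors are the kernels of $\Pi_{k,|k|}$ and $\Pi_{l,|l|}$. By \eqref{addition} and \eqref{sines} their product is $|kl|\,\e^{i(k+l)(t-t')}\sum_{m\in I(k,l)}\chi_m(\theta)$. By \eqref{addition} again, $T=\sum_{m\in I(k,l)}|kl|\,m^{-1}\Pi_{k+l,m}$.
\end{proof}

\begin{remark}
Keeping one term on the left gives $\|J^{1/2}(uv)\|^2\leq|kl|$ by duality. In a different normalisation, this is the inequality obtained from Clebsch--Gordan coefficients in \cite[Lemma 5.2]{Tau23}. All that remains of $\mathrm{SU}(2)$ in our proof is \eqref{sines}, which happens to be the product rule for its characters.
\end{remark}

\subsection{Reduction to a scalar sum}

For $n\in\Z$ and $m\geq1$ put
\[ \Gamma(n,m)=\{(k,l)\in\Z_*^2:\ k+l=n,\ m\in I(k,l)\} \]
and
\begin{equation}\label{S}
S(n,m)=\frac{|1+m^2-n^2|^{2+2\beta_w}}{m^{1+2\beta_0}}\sum_{(k,l)\in\Gamma(n,m)}|k|^{-1-2\alpha_1}|l|^{-1-2\alpha_2}.
\end{equation}

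\begin{proposition}\label{prop:reduction}
For any real exponents such that $S$ is bounded,
\[ \|J^{-\beta_0}W^{\beta_w}Q_0(\phi,\psi)\|\leq\tfrac14\Big(\sup_{n,m}S(n,m)\Big)^{1/2}\|\phi[0]\|_{\alpha_1}\|\psi[0]\|_{\alpha_2}. \]
\end{proposition}

\begin{proof}
The Leibniz rule and \eqref{free} give $2Q_0(\phi,\psi)=(2+\Box)(\phi\psi)$. The left side is therefore $\frac12\|M(\phi\psi)\|$, where $M=J^{-\beta_0}W^{1+\beta_w}$. For smooth $h$ we have
\[ \langle M(\phi\psi),h\rangle=\sum_{k,l\in\Z_*}\sum_{u\in B_k}\sum_{v\in B_l}\phi_u\psi_v\,\langle uv,Mh\rangle. \]
Apply Cauchy--Schwarz in all four indices, using \eqref{data}, and then Lemma \ref{lem:product}:
\begin{align*}
|\langle M(\phi\psi),h\rangle|^2
&\leq\tfrac14\|\phi[0]\|_{\alpha_1}^2\|\psi[0]\|_{\alpha_2}^2\sum_{k,l\in\Z_*}|k|^{-2-2\alpha_1}|l|^{-2-2\alpha_2}\sum_{u\in B_k}\sum_{v\in B_l}|\langle uv,Mh\rangle|^2\\
&=\tfrac14\|\phi[0]\|_{\alpha_1}^2\|\psi[0]\|_{\alpha_2}^2\sum_{n,m}S(n,m)\|\Pi_{n,m}h\|^2.
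\end{align*}
The last sum is at most $(\sup S)\|h\|^2$, and the claim follows by duality.
\end{proof}

It remains to bound $S(n,m)$ uniformly. We may assume that $\Gamma=\Gamma(n,m)$ is not empty. Then $m\neq|n|$, so
\begin{equation}\label{symbol}
|1+m^2-n^2|\leq2|m^2-n^2|.
\end{equation}

\section{Proof of the Basic Estimate}\label{sec:basic}

Put $p=m+|n|$ and $q=\big|m-|n|\big|\geq1$. For $(k,l)\in\Gamma$ let $\kappa=\min(|k|,|l|)$ and $K=\max(|k|,|l|)$. The interval $(K-\kappa,K+\kappa)$ contains $m$ and has $|n|$ as an endpoint, so
\begin{equation}\label{pq}
q<2\kappa,\qquad p<4K.
\end{equation}
Take $(\alpha_1,\alpha_2,\beta_0,\beta_w)=(1,0,0,0)$. Since $|k|^3|l|\geq\kappa^3K\geq\kappa^3p/4$, we obtain from \eqref{symbol} that
\[ S(n,m)\la\frac{pq^2}{m}\sum_{\Gamma}\kappa^{-3}. \]
If $|n|\leq2m$, then $p\leq3m$, and the sum is $\la q^{-2}$ because each value $\kappa>q/2$ occurs at most four times. If $|n|>2m$, then $p\leq3q$, and the sum is $\la mq^{-3}$ because $|k-l|<m$ leaves at most $2m$ pairs. In both cases $S(n,m)\la1$, which proves Theorem \ref{thm:basic}. \qed

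\section{Estimates with Multipliers}\label{sec:multipliers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[ b=2+2\beta_w,\qquad a_1=1+2\alpha_1-b,\qquad a_2=1+2\alpha_2-b,\qquad a_3=1+2\beta_0. \]
Hypotheses \eqref{c1}, \eqref{c2} and \eqref{c3} become, respectively,
\[ \sigma:=a_1+a_2+a_3>1,\qquad a_i+a_j\geq0\ \ (i\neq j),\qquad 0\leq a_3\leq2b. \]

\subsection*{The null form}
For $(k,l)\in\Gamma$ let
\[ d=\max(1,|k-l|),\qquad \rho=\frac{n^2-m^2}{4kl}=\frac{n^2-m^2}{n^2-(k-l)^2}. \]
As $m$ lies strictly between $|n|$ and $|k-l|$, we have $0<\rho<1$. By \eqref{symbol}, $|1+m^2-n^2|\leq8\rho|kl|$, and so
\begin{equation}\label{Srho}
S(n,m)\leq8^b\sum_\Gamma\rho^b\,m^{-a_3}|k|^{-a_1}|l|^{-a_2}.
\end{equation}
We claim that $\rho\leq m^2/d^2$. This is clear if $m\geq d$. Otherwise $|n|<m<d=|k-l|$, and $\rho=(m^2-n^2)/(d^2-n^2)\leq m^2/d^2$. Since $a_3\geq0$, the claim gives
\begin{equation}\label{null}
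\rho^b\,m^{-a_3}\leq\rho^{\,b-a_3/2}\,d^{-a_3}\leq d^{-a_3},
\end{equation}
where the second inequality uses $a_3\leq 2b$.

\subsection*{The sum}
Each of the positive integers $|k|$, $|l|$, $d$ is at most the sum of the other two. Let $\nu$ be the smallest and $N$ the largest of them; the remaining one then lies in $[N/2,N]$. Let $a\in\{a_1,a_2,a_3\}$ be the exponent carried by $\nu$. The sum $\sigma-a$ of the other two exponents is non-negative, so
\begin{equation}\label{triangle}
|k|^{-a_1}|l|^{-a_2}d^{-a_3}\simeq\nu^{-a}N^{-(\sigma-a)}\leq\nu^{-\sigma}.
\end{equation}
Since $k+l=n$ is fixed, a given value of $\nu$ arises from at most seven pairs: we must have $k=\pm\nu$, $l=\pm\nu$, or $k-l\in\{0,\pm\nu\}$. Combining \eqref{Srho}--\eqref{triangle}, we conclude that
\[ S(n,m)\la\sum_{\nu\geq1}\nu^{-\sigma}<\infty \]
uniformly in $n$ and $m$. Proposition \ref{prop:reduction} finishes the proof.
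\end{proof}

\section{Proof of the Endpoint Estimates}\label{sec:endpoint}

We keep the notation of the last two sections. Now $\sigma=1$ and $\delta:=b-a_3/2>0$. The bounds \eqref{pq} and \eqref{Srho}--\eqref{triangle} did not use $\sigma>1$, so they still hold. We split the sum in \eqref{Srho} into two parts.

\subsubsection*{Case $d\geq\kappa$}
Here $\nu=\kappa$. By \eqref{pq} we have $\rho=pq/(4\kappa K)\leq q/\kappa$ and $\kappa>q/2$. By \eqref{triangle} and the first inequality in \eqref{null}, these pairs contribute
\[ \la\sum_{\kappa>q/2}\Big(\frac q\kappa\Big)^{\delta}\frac1\kappa\la1. \]

\subsubsection*{Case $d<\kappa$}
Here $k$ and $l$ have the same sign, so $|k-l|<m<|n|$, and there are at most $2m$ such pairs. Moreover $K\leq\kappa+d<2\kappa$, so $|k|\simeq|l|\simeq|n|$. Since $\rho^b\leq1$ and $a_1+a_2\geq0$, each pair contributes
\[ \la m^{-a_3}|n|^{-(a_1+a_2)}\leq m^{-\sigma}=m^{-1}. \]

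Thus $S(n,m)\la1$, and Theorem \ref{thm:endpoint} follows from Proposition \ref{prop:reduction}. \qed

\appendix

\section{Harmonic Analysis on $\Sp^3$}\label{sec:appendix}

We use the following standard facts \cite[Chapter IV, \S2]{SW71}: $L^2(\Sp^3)$ is the orthogonal sum of the spaces $E_m$, $m\geq1$; we have $\dim E_m=m^2$; and $-\slashed{\Delta}=m^2-1$ on $E_m$.

The projection $P_m$ commutes with rotations, so its kernel is a function $Z(\theta)$ of the distance alone. Taking the trace gives $Z(0)=m^2$. The kernel belongs to $E_m$ in each variable, so
\[ Z''+2\cot\theta\,Z'=(1-m^2)Z. \]
Thus $y=Z\sin\theta$ satisfies $y''=-m^2y$, $y(0)=0$ and $y'(0)=m^2$. Hence $y=m\sin m\theta$, that is, $Z=m\chi_m$. Multiplying by the kernel $\e^{in(t-t')}$ of the projection onto $\e^{int}$ gives \eqref{addition}.

\end{document}
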